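\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{subcor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{subrem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\re}{\mathrm{R}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ks}{K_{\mathrm{s}}}
\newcommand{\Knr}{K_{\mathrm{nr}}}

\title{A short proof of the d\'evissage theorem\\
for R-equivalence of torsors under a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a half-page proof of Moret-Bailly's Galois d\'evissage theorem
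for R-equivalence of torsors under a finite group. A splitting of the
Galois group provides a coset space, and the theorem follows by taking
one diagonal quotient. No bitorsor calculus, cocycle or cohomology
sequence is needed, and the group need not be constant. We also derive
the applications to henselian fields and higher local fields.
\end{abstract}

\noindent\textsl{AMS classification:} 12G05, 14G20.

\section{Introduction}

\subsection{R-equivalence.}\label{Req}
Let $K$ be a field, and let $A\subset K(t)$ be the ring of rational
functions defined at $0$ and $1$. If $H$ is a finite \'etale $K$-group,
the fibres at $0$ and $1$ of an $H$-torsor over $A$ are called
\emph{elementarily R-equivalent}. Two $H$-torsors over $K$ are
\emph{R-equivalent} if a finite chain of such steps joins them, up to
isomorphism. Inside the set $\HH^1(K,H)$ of classes of $H$-torsors, we
write $\re(K,H)$ for the R-equivalence class of the trivial torsor, and
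$\HH^1(L/K,H)$ for the classes that have a point over a given extension
$L$. Left and right torsors correspond, over any base, by the rule
$xh=h^{-1}x$, so either side may be used.

Fix a separable closure $\Ks$, with Galois group $\Gal_K$. We treat
finite \'etale $K$-schemes as finite continuous $\Gal_K$-sets. A left
$H$-torsor over $K$ is then such a set, nonempty, with a simply
transitive action of $H$ satisfying
$\sigma(hx)=\sigma(h)\,\sigma(x)$ for $\sigma\in\Gal_K$.

\subsection{Notation.}\label{Not}
Let $M_0\subset M$ be two Galois extensions of $K$ in $\Ks$, possibly
infinite. The groups $\Gamma=\Gal(M/M_0)$, $\Pi=\Gal(M/K)$ and
$\pi=\Gal(M_0/K)$ form an exact sequence
\begin{equation}\label{Seq}
1\longrightarrow\Gamma\longrightarrow\Pi\longrightarrow\pi
\longrightarrow1 .
\end{equation}
A \emph{finite $K$-quotient} of $\Gamma$ is a group $\Gamma/N$, with $N$
open in $\Gamma$ and normal in $\Pi$. It is a finite \'etale $K$-group,
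on which $\Pi$ acts by conjugation.

Let $G$ be a finite \'etale $K$-group that becomes constant over $M_0$.
For $G$ constant over $K$, the following statement is the main theorem
of Moret-Bailly's paper \cite[Th\'eor\`eme~1.3]{MB}.

\begin{thm}\label{Main}
In the situation of \textup{\ref{Not}}, assume that:
\begin{enumerate}
\item[\textup{(i)}] the sequence \eqref{Seq} of profinite groups splits;
\item[\textup{(ii)}] $\HH^1(M_0/K,G)\subset\re(K,G)$;
\item[\textup{(iii)}] $\HH^1(M/K,H)\subset\re(K,H)$ for every finite
$K$-quotient $H$ of $\Gamma$ that embeds, as an abstract group, in
$G(\Ks)$.
\end{enumerate}
Then $\HH^1(M/K,G)\subset\re(K,G)$.
\end{thm}

\subsection{Remarks on the proof.}

\begin{subrem}
The idea is as follows. Let $X$ be a $G$-torsor trivialised by $M$, let
$H=\Gamma/N$ be the group through which $\Gamma$ acts on $X$, and let
$S$ be a complement of $\Gamma$ in $\Pi$. The coset space $T=\Pi/NS$ is
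an $H$-torsor. Deforming the trivial $H$-torsor into $T$ deforms $X$
into $\Gamma\backslash(T\times X)$, and $\Gamma$ acts trivially on a set
of $\Gamma$-orbits.
\end{subrem}

\begin{subrem}
The proof in \cite[\S\S5--8]{MB} is a bitorsor version of a d\'evissage
that Gille \cite{Gille} carried out with cocycles over local fields
(for \cite{Gille} we rely on the account in \cite{MB}). It reduces to a
connected torsor, describes that torsor by a homomorphism, and alters
the homomorphism by means of the splitting to obtain a second torsor.
It then compares the two modulo a normal subgroup, reduces the
structure group of their ``difference'' to $H$, and concludes by
composing bitorsors.

We reach the same second torsor, but we write down the $H$-torsor
first. There is then no difference to form and no structure group to
reduce, whether with bitorsors or with cocycles. Nor do we classify
torsors by homomorphisms, which is the step that requires $G$ to be
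constant in \cite[1.4.2]{MB}. The refinements of the theorem indicated
in \cite[1.4.1, 1.4.3, 1.4.4]{MB} come from the same argument; see
\ref{Chains} and \ref{Weak}.
\end{subrem}

For completeness we also prove the chief application,
\cite[Th\'eor\`eme~1.5]{MB}, and its corollary \cite[1.5.3]{MB}. The
case of a finite residue field is Gille's theorem
\cite[Th\'eor\`eme~1]{Gille}.

\begin{thm}\label{Hens}
Let $\Lambda$ be a henselian discrete valuation ring, with fraction
field $K$ and residue field $k$. Let $G$ be a finite constant group of
order invertible in $k$. If $\re(k,G)=\HH^1(k,G)$, then
$\re(K,G)=\HH^1(K,G)$.
\end{thm}

\begin{subcor}\label{Higher}
Let $K_0,\dots,K_r$ be fields such that, for $i<r$, the field $K_i$ is
henselian for a discrete valuation with residue field $K_{i+1}$. If
$\Gal_{K_r}$ is procyclic, then $\re(K_0,G)=\HH^1(K_0,G)$ for every
finite constant group $G$ of order invertible in $K_r$.
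\end{subcor}

\subsection{Plan of the paper.}
Section \ref{SecCrit} recalls two known criteria for R-equivalence.
In Section \ref{SecTame} we deduce \ref{Hens} and \ref{Higher} from
\ref{Main}. These two sections serve only the applications.

Theorem \ref{Main} is proved in \ref{Twist} and \ref{Proof}, which can
be read at once: they use only Galois theory and \'etale descent. The
diagonal quotient is the classical contracted product
\cite[III, \S1]{Giraud}, whose compatibility with R-equivalence is also
noted in \cite[6.2]{MB}. Cancelling a Galois action against that of an
auxiliary cover is an old device. It underlies Abhyankar's lemma,
Chebotarev's field crossing argument and the twisting lemma of inverse
Galois theory (see \cite{DL}).

\section{R-equivalence: two simple criteria}\label{SecCrit}

\begin{lem}\label{Kummer}
If $n$ is invertible in $K$, then $\re(K,\mu_n)=\HH^1(K,\mu_n)$.
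\end{lem}

\begin{proof}
By Kummer theory, a $\mu_n$-torsor has an equation $y^n=a$ with
$a\in K^\times$. As $1-t+ta$ is a unit of $A$, the equation
$y^n=1-t+ta$ defines a torsor over $A$ joining it to the trivial one.
\end{proof}

The next lemma is a special case of \cite[2.5]{MB}. The use of
corestriction follows the proof of \cite[2.4\,(iv)]{MB}, which is
credited there to Gille.

\begin{lem}\label{Procyclic}
If $\Gal_K$ is procyclic and $G$ is a finite constant group of order
invertible in $K$, then $\re(K,G)=\HH^1(K,G)$.
\end{lem}

\begin{proof}
A $G$-torsor comes from a homomorphism $\Gal_K\to G$, whose image is
cyclic. R-equivalence is compatible with extension of the structure
group and with products. So it suffices to treat a surjective character
$\chi:\Gal_K\to\ZZ/q\ZZ$, where $q$ is a power of a prime $\ell$
invertible in $K$. If $q\le2$, apply \ref{Kummer}.

Otherwise the $\ell$-Sylow subgroup of $\Gal_K$ is $\ZZ_\ell$, since
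finite subgroups of $\Gal_K$ have order at most $2$ (Artin--Schreier).
Let $\varphi$ be a topological generator of $\Gal_K$, and put
$L=K(\mu_q)$ and $d=[L:K]$. The group $\Gal_L$ is generated by
$\varphi^d$ and again has $\ell$-Sylow subgroup isomorphic to
$\ZZ_\ell$. Hence there is a character $\chi':\Gal_L\to\ZZ/q\ZZ$ with
$\chi'(\varphi^d)=\chi(\varphi)$. The transfer sends $\varphi$ to
$\varphi^d$, so $\chi$ is the corestriction of $\chi'$. Since
$\ZZ/q\ZZ\cong\mu_q$ over $L$, the proof of \ref{Kummer} gives a class
in $\HH^1(A\otimes_KL,\ZZ/q\ZZ)$ with fibres $0$ and $\chi'$.
Corestriction commutes with base change, so its corestriction to $A$
has fibres $0$ and $\chi$.
\end{proof}

\section{The tame case: proof of Theorem \ref{Hens}}\label{SecTame}

\subsection{Notation.}
Let $\Lambda$, $K$, $k$ and $G$ be as in \ref{Hens}, and put $n=|G|$.
Choose a uniformiser $\varpi$ of $\Lambda$ and a root $\rho\in\Ks$ of
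$y^n-\varpi$. Let $M_0=\Knr$ be the maximal unramified extension of $K$,
and let $M=\Knr(\rho)$. As $\Knr$ contains the $n$-th roots of unity,
$M/K$ is Galois. We use two standard results.
\begin{enumerate}
\item[(A)] \emph{Abhyankar's lemma} \cite[X, 3.6 and XIII, 5.2]{SGA1}.
Let $V$ be a discrete valuation ring with uniformiser $u$, in which $n$
is invertible, and let $V'$ be the discrete valuation ring
$V[y]/(y^n-u)$. Every $G$-torsor over $\operatorname{Frac}V$, once
pulled back to $\operatorname{Frac}V'$, extends to a $G$-torsor over
$V'$.
\item[(B)] If $Z$ is a proper scheme over the henselian local ring
$\Lambda$, restriction is an equivalence from finite \'etale covers of
$Z$ to those of $Z_k$ \cite[Tag 0A48]{Stacks}. It is therefore also an
equivalence on $G$-torsors.
\end{enumerate}

\begin{lem}\label{Root}
The field $M$ trivialises every $G$-torsor over $K$. The sequence
\eqref{Seq} for $M_0\subset M$ splits, and $\Gamma\cong\mu_n$ as a
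$K$-group.
\end{lem}

\begin{proof}
Apply (A) to the valuation ring $V$ of $\Knr$, with $u=\varpi$. The ring
$V'$ is strictly henselian with fraction field $M$, which gives the
first assertion. Since $[M:\Knr]=n$, the group $\Gamma$ permutes the
roots of $y^n-\varpi$ simply transitively. The stabiliser of $\rho$ in
$\Pi$ is thus a closed complement of $\Gamma$. Finally, the isomorphism
$\Gamma\to\mu_n$, $\gamma\mapsto\gamma(\rho)/\rho$, is independent of
the root $\rho$, hence Galois equivariant.
\end{proof}

The following statement is \cite[3.4]{MB} for constant $G$, obtained
there from the deformation theory of tame covers. We use the standard
passage to a cyclic cover instead. It does not require the branch locus
to be \'etale over $k$, which can fail when $k$ is imperfect.

\begin{lem}\label{Lift}
If two $G$-torsors over $\Lambda$ have R-equivalent special fibres,
then their generic fibres are R-equivalent.
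\end{lem}

\begin{proof}
By (B), every $G$-torsor over $k$ lifts to $\Lambda$, uniquely up to
isomorphism. We may therefore assume that the two special fibres are
the fibres at $0$ and $1$ of a $G$-torsor $E$ over an open set
$U_0\subset\PP^1_k$. Shrink $U_0$, keeping $0$ and $1$, so that its
reduced complement has degree $nd$ for some $d\ge1$. To do so, remove
rational points if $k$ is infinite, and one closed point of suitable
large degree if $k$ is finite.

This complement is defined by a squarefree binary form of degree $nd$.
Lift it to a form $f$ over $\Lambda$. The open set
$U=\{f\ne0\}\subset\PP^1_\Lambda$ has special fibre $U_0$ and contains
the sections $0$ and $1$. The equation $y^n=f$, in the total space of
$\mathcal O(d)$, defines a finite cover $C\to\PP^1_\Lambda$ with an
action of $\mu_n$. Over $U$ it is a $\mu_n$-torsor.

Above the points outside $U_0$, the local rings of $C_k$ have the form
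$V'$ of (A). So $C_k$ is regular, and the pullback of $E$ extends to a
$G$-torsor on $C_k$. Its $\mu_n$-equivariant structure extends too,
because $\mu_n\times C_k$ and $\mu_n^2\times C_k$ are normal, and on a
normal scheme the restriction of finite \'etale covers to a dense open
set is fully faithful.

By (B) for $C$, $\mu_n\times C$ and $\mu_n^2\times C$, this equivariant
torsor lifts to $C$. Over $U$, the lift descends to a $G$-torsor
$\mathcal E$ on $U$ with special fibre $E$. By uniqueness of lifts, the
restrictions of $\mathcal E$ to the sections $0$ and $1$ are the two
given torsors. Thus $\mathcal E_K$ joins their generic fibres.
\end{proof}

\subsection{Proof of Theorem \ref{Hens} and of its corollary.}
By \ref{Root}, we have $\HH^1(M/K,G)=\HH^1(K,G)$, and condition (i) of
\ref{Main} holds. The quotients of $\mu_n$ are the $\mu_m$ with $m\mid n$,
so \ref{Kummer} gives (iii). A $G$-torsor trivialised by $\Knr$ extends
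to $\Lambda$, and its special fibre lies in $\re(k,G)$ by assumption, so
\ref{Lift} gives (ii). Theorem \ref{Main} now yields \ref{Hens}.
Corollary \ref{Higher} follows by induction on $r$, the case $r=0$ being
\ref{Procyclic}.\qed

\section{Diagonal quotients; proof of Theorem \ref{Main}}

We return to the notation of \ref{Req} and \ref{Not}.

\begin{lem}\label{Twist}
Let $X$ be a right $G$-torsor over $K$, on which a finite \'etale
$K$-group $H$ acts on the left, commuting with $G$. Let $T$ be a left
$H$-torsor whose class lies in $\re(K,H)$. Then the quotient
$H\backslash(T\times X)$ by the diagonal action is a $G$-torsor
R-equivalent to $X$.
\end{lem}

\begin{proof}
For a left $H$-torsor $P$ over any $K$-scheme $B$, let $F(P)$ be the
\'etale quotient sheaf $H\backslash(P\times_KX)$, with $G$ acting on the
second factor. Its formation commutes with base change. A section $p$
of $P$ gives a $G$-isomorphism $X_B\to F(P)$, $x\mapsto[p,x]$, since each
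orbit contains exactly one pair with first entry $p$. Sections exist
\'etale locally, so $F(P)$ is a $G$-torsor over $B$; and $F(P)\cong X_B$
if $P$ is trivial. Taking $B=\Spec A$, we see that $F$ preserves
elementary R-equivalence. It therefore turns a chain from the trivial
torsor to $T$ into a chain from $X$ to $F(T)$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}.}\label{Proof}
Let $X$ be a right $G$-torsor trivialised by $M$. Since $G$ is constant
over $M$, all points of $X$ are defined over $M$, so $X$ is a finite
$\Pi$-set.

\smallskip
\emph{The group $H$.} Let $N$ be the intersection of $\Gamma$ with the
kernel of the action of $\Pi$ on $X$. Then $H=\Gamma/N$ is a finite
$K$-quotient of $\Gamma$. On any finite $\Pi$-set fixed pointwise by
$N$, the action of $\Gamma$ defines an action of the $K$-group $H$,
because
\begin{equation}\label{Conj}
\sigma(\gamma x)=(\sigma\gamma\sigma^{-1})(\sigma x)
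\qquad(\sigma\in\Pi,\ \gamma\in\Gamma).
\end{equation}
On $X$ this action is faithful. It commutes with $G$, since $\Gamma$
acts trivially on $G(\Ks)$. Thus $H$ embeds in the automorphism group of
the simply transitive $G(\Ks)$-set $X$, a group isomorphic to $G(\Ks)$.
So (iii) applies to $H$.

\smallskip
\emph{The torsor $T$.} By (i), $\Pi=\Gamma\rtimes S$ for a closed
subgroup $S$. Put
\[
T=\Pi/NS,
\]
with $\Pi$ acting by left translation. Since $\Gamma S=\Pi$ and
$\Gamma\cap NS=N$, the group $\Gamma/N$ acts simply transitively on $T$.
In particular the closed subgroup $NS$ has finite index, so it is open.
By \eqref{Conj}, $T$ is a left $H$-torsor over $K$, trivialised by $M$.
Its class lies in $\re(K,H)$ by (iii).

\smallskip
\emph{The quotient.} By \ref{Twist}, $X$ is R-equivalent to the
$G$-torsor
\[
Y=H\backslash(T\times X)=\Gamma\backslash(T\times X).
\]
The points of $Y$ are the orbits of $\Gamma\subset\Pi$ in the $\Pi$-set
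$T\times X$, so $\Gamma$ fixes each of them. Hence $M_0$ trivialises $Y$.
By (ii), the class of $Y$ lies in $\re(K,G)$, and so does that
of $X$.\qed

\begin{rem}\label{Chains}
The construction $F$ preserves the length of a chain. If chains of
length $a$ suffice in (ii) and chains of length $b$ in (iii), then chains
of length $a+b$ suffice in the conclusion. Also, $F(P)$ has an $M$-point
whenever $P$ and $X$ do. So if the chains in (ii) and (iii) consist of
torsors trivialised by $M$, the resulting chain does too.
\end{rem}

\begin{rem}\label{Weak}
Condition (i) served only to find an $H$-torsor $T$, trivialised by $M$,
on which $\Gamma$ acts through the projection $\Gamma\to H$. Suppose
that $G$ is constant and that $X$ is given by $\theta:\Pi\to G$, so that
$H=\theta(\Gamma)$. It is then enough that the induced map
$\pi\to\theta(\Pi)/H$ lift to a continuous homomorphism
$s:\pi\to\theta(\Pi)$. Indeed, one can take for $T$ the left $H$-set $H$
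with the Galois action
$\sigma\cdot h=\theta(\sigma)\,h\,s(\bar\sigma)^{-1}$, where $\bar\sigma$
is the image of $\sigma$ in $\pi$.
\end{rem}

\end{document}
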